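\documentclass{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumption}{Assumption}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fg}{\mathfrak g}
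\newcommand{\fp}{\mathfrak p}
\newcommand{\Db}{D^b}
\newcommand{\cHom}{\mathcal Hom}
\newcommand{\cExt}{\mathcal Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\length}{length}

\title[Invariant decompositions and nef canonical divisors]
{Invariant semiorthogonal decompositions and nef canonical divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14F08, 14E30; Secondary 14J35, 16H10}
\keywords{semiorthogonal decompositions, extremal contractions, conic fibrations, Clifford algebras, nonclosed fields}

\begin{document}
\begin{abstract}
Let $X$ be a smooth projective variety of dimension at most four over a field of characteristic zero, with an action of a finite group $G$. We prove that $K_X$ is nef if $\Db(X)$ has no nontrivial $G$-invariant semiorthogonal decomposition. For complex varieties and the trivial group, this is the theorem of Wu and Zhang. Our main construction works in every dimension. It gives a canonical decomposition for an extremal contraction of relative dimension one whose fibers have dimension at most two, and so proves new cases of \cite[Conjecture~1.1]{KO} in all dimensions.
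\end{abstract}
\maketitle

\section{Introduction}

Each step of the minimal model program should split off a piece of the derived category. If this piece is determined by the step, then it should be defined over the ground field and preserved by symmetries. In this paper, we construct such decompositions for all extremal contractions of smooth varieties of dimension at most four. The difficult case is that of a conic fibration with surface fibers, which we treat in arbitrary dimension.

\subsection{Background}

Kawatani and Okawa record the following expectation \cite[Conjecture~1.1]{KO}.

\begin{conjecture}\label{conj}
The derived category of a smooth complex projective variety whose canonical divisor is not nef has a nontrivial semiorthogonal decomposition.
\end{conjecture}

Its motivation is the DK conjecture, to whose inequality part counterexamples have now been given \cite{ZZ}. For surfaces, Conjecture~\ref{conj} follows from Orlov's formulas \cite{Or}. Decompositions of surfaces over nonclosed fields are studied in \cite{AB}. Wu and Zhang \cite{WZ} treat complex threefolds and fourfolds. For a contraction of a fourfold onto a threefold, they go through the lists of surface fibers in \cite{Kac,AW98}, and find in each case either a smooth point of the target or an exceptional sheaf on the fiber.

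This procedure involves a choice. A fiber over a singular point may consist of two planes $A$ and $B$ meeting transversally in a point. Each of $\cO_A$ and $\cO_B$ is exceptional, but $\Ext^2$ between them is nonzero in both directions. If a Galois or automorphism group exchanges the planes, neither of the resulting decompositions is invariant. The procedure also depends on a classification that is specific to dimension four.

\subsection{Main results}

We remove the restriction on the ground field and allow a group action.

\begin{theorem}\label{thm:main}
Let $X$ be a smooth projective variety of dimension at most four over a field of characteristic zero, and let a finite group $G$ act on $X$. If $\Db(X)$ has no nontrivial $G$-invariant semiorthogonal decomposition, then $K_X$ is nef.

More precisely, every $G$-extremal contraction $f:X\to Y$ gives a nontrivial $G$-invariant $Y$-linear decomposition $\Db(X)=\langle\cA,\cB\rangle$ with $\cO_X\in\cA$.
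\end{theorem}

Invariant decompositions induce decompositions of equivariant categories \cite{El}. Hence Conjecture~\ref{conj} also holds for the quotient stacks $[X/G]$ of dimension at most four.

Theorem~\ref{thm:main} rests on the four-dimensional case of our second result. For a $G$-extremal contraction of relative dimension one, $Y$ is Gorenstein and $Rf_*\omega_{X/Y}\cong\cO_Y[-1]$. The element $1\in H^1(X,\omega_{X/Y})$ defines an extension and an algebra of rank four,
\begin{equation}\label{eq:G}
0\to\cO_X\to\cG\to\omega_{X/Y}^{-1}\to0,\qquad \Lambda=f_*\mathcal End(\cG).
\end{equation}

\begin{theorem}\label{thm:conic}
Let $X$ be a smooth projective variety of any dimension $n$ over a field of characteristic zero, and let $f:X\to Y$ be a $G$-extremal contraction with $\dim Y=n-1$. Suppose that the fibers over the singular points of $Y$ have dimension at most two. Then $Y$ has hypersurface singularities, and there is a nontrivial $G$-invariant $Y$-linear decomposition $\Db(X)=\langle\cA,\cB\rangle$ such that
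\begin{enumerate}[label=(\roman*)]
\item over the smooth locus of $Y$, the category $\cA$ is the image of $Lf^*$;
\item over a neighborhood of the singular locus, $\cB$ is the image of the fully faithful functor $-\otimes^L_\Lambda\cG$ on $\Perf(\Lambda)$.
\end{enumerate}
In particular, Conjecture~\ref{conj} holds for every variety with such a contraction.
\end{theorem}

For a flat conic bundle, this is the decomposition described by Kuznetsov through the even Clifford algebra \cite{Ku}. In our situation $Lf^*\Perf(Y)$ is not admissible at the singular points of $Y$. We show that at these points $\Lambda$ is the quotient of a Clifford algebra by a single normal element. It is therefore self-dual, and this makes $\Perf(\Lambda)$ a semiorthogonal component. As in \cite{Kac,AW98,WZ}, we use anticanonical slices. We apply them to all members of a net of divisors at once, and we need no list of the fibers of conic fibrations.

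We do not settle Conjecture~\ref{conj} in general. Already in dimension five, our method does not apply to fibers of dimension three.

\subsection{Contents}

Section~\ref{sec:back} collects preliminaries. Section~\ref{sec:three} deals with dimension at most three. Section~\ref{sec:slices} studies anticanonical slices and the algebra $\Lambda$. Section~\ref{sec:four} proves Theorem~\ref{thm:main}, and Section~\ref{sec:high} proves Theorem~\ref{thm:conic} in the remaining dimensions.

\subsection*{Conventions}

Varieties are geometrically integral. All functors and subcategories below are defined over the ground field. The geometric properties that we need, such as smoothness, vanishing and perfectness, are unaffected by field extension, so we check them over $\C$. A \emph{good contraction} is a projective morphism $f:X\to Y$ with $X$ smooth, $f_*\cO_X=\cO_Y$, and $H=-K_X$ relatively ample. We write $\cO(t)=\cO_X(tH)$ and $n=\dim X$. Fibers carry their scheme structure.

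\section{Background on decompositions and contractions}\label{sec:back}

In this section, we fix the categorical tools and record the basic properties of equivariant contractions.

\subsection{Linear decompositions}

In a decomposition $\langle\cA,\cB\rangle$ there are no nonzero morphisms from $\cB$ to $\cA$. It is \emph{$Y$-linear} if both components are stable under tensoring with $Lf^*\Perf(Y)$. We use three standard facts.
\begin{enumerate}[label=(D\arabic*)]
\item A fully faithful functor $\Phi$ into $\Db(X)$ with a right adjoint $\Psi$ gives $\Db(X)=\langle\ker\Psi,\operatorname{im}\Phi\rangle$.
\item Suppose that $\cL$ is $f$-ample and $f$-generated, and that the fibers have dimension at most $d$. Then, locally on $Y$, any $d+1$ consecutive powers of $\cL$ generate $\Db(X)$ as a thick subcategory. Indeed, $\cL$ locally defines a finite map to $\PP^d_Y$.
\item Linear decompositions restrict to open subsets of $Y$. Linear decompositions over the members of an open cover that agree on overlaps glue uniquely \cite[Corollary~3.17]{AE}.
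\end{enumerate}

\subsection{Equivariant contractions}

For a good contraction, $Y$ has rational singularities, $R^if_*\cO(t)=0$ for $i>0$ and $t\geq0$, and $Rf_*\omega_X\cong\omega_Y[\dim Y-n]$. A line bundle that is numerically trivial over $Y$ is a pullback. Near a fiber of dimension one, $Y$ is smooth and $f$ is a conic bundle or the blow-up of a smooth center of codimension two. See \cite{An85} and \cite[Sections~1 and~4]{AW98}.

A \emph{$G$-extremal contraction} is a $G$-equivariant good contraction, not an isomorphism, such that every $G$-invariant divisor class is numerically proportional to $K_X$ over $Y$. One exists whenever $X$ is projective and $K_X$ is not nef \cite{KM,Pr}.

\begin{lemma}\label{lem:types}
Let $f$ be a $G$-extremal contraction.
\begin{enumerate}[label=(\roman*)]
\item If $f$ is birational and contracts a divisor, then its exceptional locus is a reduced divisor $E$ whose components form one $G$-orbit, and $-E$ is $f$-ample.
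\item If $f$ is of fiber type, then no divisor is mapped to a subset of codimension at least two, and $Y$ is Gorenstein.
\item If $Y$ is smooth, then $\cA=Lf^*\Db(Y)$ gives a decomposition as in Theorem~\ref{thm:main}.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $E$ be the sum of the orbit of an exceptional prime divisor. It is proportional to $K_X$ over $Y$, so $-E$ is $f$-ample by the negativity lemma. Thus $E$ contains every contracted curve.

(ii) The orbit sum of a nondominant prime divisor is trivial on a general fiber, so it is the pullback of a Cartier divisor. This proves the first assertion. The pullback of $\omega_Y$ from the smooth locus therefore extends uniquely to an invariant line bundle on $X$. This bundle is again a pullback, so $\omega_Y$ is invertible.

(iii) The functor $Lf^*$ is fully faithful and has both adjoints. Its image does not contain $\omega_X$.
\end{proof}

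\section{The threefold case}\label{sec:three}

In this section, we prove two lemmas that hold in any dimension and suffice for $n\leq3$. The first follows the argument of \cite[Proposition~1.3]{AW97}. The second is a relative form of a lemma of \cite[Section~3]{WZ}.

\begin{lemma}\label{lem:surface}
If a $G$-extremal contraction is of fiber type and $\dim Y\leq2$, then $Y$ is smooth.
\end{lemma}

\begin{proof}
We may assume that $Y$ is a surface. It has Du Val singularities, so analytically locally $Y=Y'/\Gamma$, where $Y'$ is smooth and $\Gamma$ acts freely outside the origin. By purity and Lemma~\ref{lem:types}(ii), the normalized pullback $X'$ is \'etale over $X$. The map $X'\to Y'$ is equidimensional, hence flat, so its central fiber has $\chi(\cO)=1$. Since $\Gamma$ acts freely on this fiber, $\Gamma$ is trivial.
\end{proof}

In the situation of Lemma~\ref{lem:types}(i), give $Z=f(E)$ its reduced structure, and let $i:E\to X$ and $g:E\to Z$ be the natural maps.

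\begin{lemma}\label{lem:divisor}
We have $Rg_*\cO_E\cong\cO_Z$ and $Rg_*(\omega_X|_E)=Rg_*\cO_E(E)=0$. If $Rg_*Li^*$ takes values in $\Perf(Z)$, for instance if $Z$ is smooth, then $\cB=i_*Lg^*\Perf(Z)$ gives a decomposition as in Theorem~\ref{thm:main}.
\end{lemma}

\begin{proof}
The sheaves $\cO_X$, $\omega_X$ and their twists by $-E$ have no higher direct images. This gives the first formula, and shows that $\omega_X|_E$ has no higher direct images. It has no direct image either, because $E$ is reduced and covered by contracted curves. Grothendieck duality then gives $Rg_*\cO_E(E)=0$.

The right adjoint of $i_*Lg^*$ is $\Psi(P)=Rg_*(Li^*P(E))[-1]$, and $\Psi(\cO_X)=0$. For $M\in\Perf(Z)$, the cone of the unit is $M\otimes Rg_*\cO_E(E)[-1]=0$. Now apply (D1). The category $\cB$ is nonzero, invariant and $Y$-linear.
\end{proof}

Suppose that $n\leq3$. If $f$ is of fiber type, or if all its fibers have dimension at most one, then $Y$ is smooth. Otherwise $f$ contracts $E$ to a finite set. Lemmas~\ref{lem:types}(iii) and~\ref{lem:divisor} therefore prove Theorem~\ref{thm:main} for $n\leq3$.

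\section{Anticanonical slices and Clifford algebras}\label{sec:slices}

In this section, we reduce Theorem~\ref{thm:conic} to a property of general slices, which is known in dimension four. Until Subsection~\ref{ss:glue} we work in the following \emph{local setting}. The map $f:X\to Y=\operatorname{Spec}R$ is a good contraction over $\C$, with $n\geq4$ and $\dim Y\geq n-1$, and all its fibers have dimension at most two. We fix a point $y$ with maximal ideal $\fm$ and fiber $F$, and we shrink $Y$ freely around $y$.

\subsection{Good sections}

The following is known for birational contractions \cite{AW93,AW98} and for elementary contractions of fourfolds \cite{Kac}; see also \cite{Me}. We give a proof in the generality needed here.

\begin{lemma}\label{lem:ample}
The line bundle $\cO(1)$ is very ample.
\end{lemma}

\begin{proof}
Let $W$ be a two-dimensional component of $F_{\rm red}$. We first find a section that does not vanish on $W$. Let $c$ be the log canonical threshold of $\fm\cO_X$ at the generic point of $W$. Take a log resolution $\mu:X'\to X$ with $\fm\cO_{X'}=\cO(-M)$. Let $T$ be the sum of the components of $M$ with integral coefficient in $cM$, and let $T'\leq T$ be the sum of those that do not dominate $W$. Put
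\[
\cJ=\mu_*\cO(K_{X'/X}-\lfloor cM\rfloor+T),\qquad
\cJ'=\mu_*\cO(K_{X'/X}-\lfloor cM\rfloor+T').
\]
Then $\cJ$ is the multiplier ideal of $\fm^{c-\epsilon}$, and $\cJ'=\cJ\cap\cI_W$ by the choice of $c$. Thus $\cQ=\cJ/\cJ'$ is a nonzero ideal of $\cO_W$.

Since $-M$ is globally generated, for $t\geq0$ both $\cJ(t)$ and $\cJ'(t)$ are direct images of line bundles $\mathbb Q$-linearly equivalent to $K_{X'}+\Delta+(t+1)\mu^*H$, with $\Delta$ a simple normal crossing boundary. Such sheaves have no higher cohomology \cite[Theorem~6.3]{Fu}. Moreover $H^2(\cJ(-1))=0$ by local vanishing and Koll\'ar's torsion-freeness theorem, since the general fiber has dimension at most one. Hence $\chi(\cQ)\geq0$ and $\chi(\cQ(-1))\leq0$, so
\[
h^0(\cQ(1))=\chi(\cQ(1))=H^2\cdot W+2\chi(\cQ)-\chi(\cQ(-1))>0.
\]
These sections lift to $X$, as required.

A general $D\in|H|$ therefore has fibers of dimension at most one, and $H^1(\cO_D)=0$. On such a scheme an ample line bundle is globally generated \cite[Theorem~12.1]{Li}. Sections of $\cO_D(1)$ lift to $X$, so $\cO(1)$ is globally generated. It is also $0$-regular, so its section ring is generated in degree one.
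\end{proof}

Fix a finite-dimensional subspace $U\subset H^0(\cO(1))$ that generates this $R$-module and generates $1$-jets at all points of $F$. Call $h\in U$ \emph{good} if its divisor $D_h$ is smooth along $F$ and $\dim(D_h\cap F)\leq1$. Being singular at a given point imposes $n+1$ conditions, and containing a surface imposes at least three. Thus
\begin{equation}\label{eq:codim}
\text{the sections that are not good form a cone of codimension at least three in $U$.}
\end{equation}
For good $h$, put $Y_h=\operatorname{Spec}H^0(\cO_{D_h})$. The canonical bundle of $D_h$ is trivial, so no component of $D_h$ is covered by the rational curves in its fibers. Hence $D_h\to Y_h$ is a crepant resolution with fibers of dimension at most one.

\begin{lemma}\label{lem:mld}
If $h$ is good and $Y_h$ is a local complete intersection at a point over $y$, then its embedding dimension there is at most $n$.
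\end{lemma}

\begin{proof}
The fiber of the crepant resolution has codimension at least $n-2$, so the minimal log discrepancy at the point is at least $n-2$. Embed $Y_h$ minimally in a smooth germ $V$, with codimension $c$. The minimal log discrepancy equals that of $(V,cY_h)$ \cite{EM}. Blowing up the point shows that this is at most $(n-1+c)-2c$. Thus $c\leq1$.
\end{proof}

\begin{assumption}[H]
For general $h\in U$, the variety $Y_h$ has embedding dimension at most $n$ at the points over $y$.
\end{assumption}

If $n=4$, then (H) holds by Reid's theorem: a Gorenstein canonical threefold point that is not the center of a crepant divisor is compound Du Val \cite[Section~5.3]{KM}.

\subsection{The algebra $\Lambda$ at a singular point}

We call a good contraction a \emph{conic contraction} if $\dim Y=n-1$ and the conclusions of Lemma~\ref{lem:types}(ii) hold. Assume that $f$ is one, and trivialize $\omega_Y$. The choice of extension in \eqref{eq:G} gives $R\Hom(\cG,\cO_X)=0$. Since $\cG^\vee(1)\cong\cG$, it follows that
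\[
R\Hom(\cG,\cG)\cong R\Hom(\cG,\cO(1))\cong R\Gamma(\cG)
\]
is concentrated in degree zero. Write $\Lambda=R\oplus\fg$, where $\fg$ consists of the traceless endomorphisms. Sending an endomorphism to the composite $\cO\to\cG\to\cG\to\cO(1)$ identifies $\fg$ with $H^0(\cO(1))$. The formula $h^2=b(h)$ defines a quadratic form $b:\fg\to R$.

On $D_h$, the endomorphism $h$ preserves $\cO\subset\cG$ and acts on it by a function $r$ with $r^2=b(h)$. Local splittings of \eqref{eq:G} give local extensions of $r$ to $X$. These differ by $h$ times a cocycle representing \eqref{eq:G}. Hence $r$ maps to a generator under $H^0(\cO_{D_h})\to H^1(\cO(-1))\cong R$, and
\begin{equation}\label{eq:double}
Y_h=\operatorname{Spec}R[r]/(r^2-b(h)).
\end{equation}

\begin{proposition}\label{prop:clifford}
Suppose that $Y$ is singular at $y$ and that \textup{(H)} holds. Then, near $y$, the variety $Y$ is a hypersurface, $\fg$ is generated by six elements, and $R\Hom_R(\Lambda,R)\cong\Lambda$ as a right $\Lambda$-module.
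\end{proposition}

\begin{proof}
Localize at $y$. By \eqref{eq:double} and (H), the embedding dimension of $R$ is at most $n$. Thus $R=S/(w)$, where $(S,\fn)$ is regular local of dimension $n$ and $w\in\fn^2$ is prime. Every $Y_h$ is now a complete intersection. Lemma~\ref{lem:mld} and \eqref{eq:double} give
\begin{equation}\label{eq:key}
b(h)\notin\fm^2\qquad\text{for every good $h$.}
\end{equation}
Let $\rho$ be the rank of $b$ modulo $\fm$. If $\rho\geq2$, then $\Lambda$ contains an Azumaya quaternion algebra. This is a maximal order, so it equals $\Lambda$, and the assertions follow. Assume from now on that $\rho\leq1$.

\emph{Step 1: the Clifford algebra.}
Let $\Pi\subset U$ be a general three-dimensional subspace, with basis $h_0,h_1,h_2$. It has no base points, and its nonzero elements are good by \eqref{eq:codim}. Lift the Gram matrix of $b|_\Pi$ to a symmetric matrix $(b_{ij})$ over $S$, and let $\Cl$ be its Clifford algebra, which is free of rank eight over $S$.

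The natural map $\Cl\to\Lambda$ is surjective at every point of $Y$ of codimension at most one. At the finitely many such points with singular fiber, this holds because $\Pi$ is general and so spans $\fg$. At the others, $\cG$ is $\cO_{\PP^1}(1)^{\oplus2}$ on the geometric fiber, and $\Lambda$ becomes the algebra of $2\times2$ matrices. The $h_i$ have no common zero, hence no common eigenvector, so they generate this algebra.

Let $z\in\Cl$ be the antisymmetrized product of $h_0,h_1,h_2$. It is central, and $z^2=-\det(b_{ij})$. Its image in $\Lambda$ is central, so it lies in $R$. Lift that image to $\delta\in S$. Then
\[
\delta^2+\det(b_{ij})=wu\qquad\text{for some $u\in S$,}
\]
and $\delta\in\fn$. Write $\Nm(a)$ for the determinant of multiplication by $a$ on $\Cl$; it is the same on the left and on the right. We have $\Nm(z-\delta)=w^4u^4$.

We claim that there is an element $\pi\in\Cl$ such that
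\begin{equation}\label{eq:pi}
\pi\mapsto0\in\Lambda,\qquad \pi\Cl=\Cl\pi,\qquad (\Nm(\pi))=(w^4).
\end{equation}
If $u$ is a unit, we take $\pi=z-\delta$.

\emph{Step 2: the order of $u$.}
Suppose that $\rho=1$. By \eqref{eq:key}, the linear part of $b$ on the two-dimensional radical of $b|_\Pi$ modulo $\fm$ is a system of binary quadrics without base points. The discriminant has rank at least two on such a system. Hence the quadratic part of $\det(b_{ij})$ has rank at least two, and $\delta^2$ cannot cancel it. Thus $u$ is a unit.

Suppose that $\rho=0$. The linear part of $b$ is then a system of plane conics without base points. Its general member is smooth, so $\det(b_{ij})$ has order three. Since $\delta^2$ has even order, $wu$ has order at most three. It remains to treat the case $\rho=0$ and $u\in\fn\setminus\fn^2$.

\emph{Step 3: removing the factor $u$.}
The ring $S'=S/(u)$ is regular. Let $M$ be the image of $\Cl$ in the localization of $\Cl/(z-\delta)$ at $(u)$. It is a finite torsion-free $S'$-algebra of rank four.

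Modulo $u$, the system of conics has finitely many base points. Choose $\langle h_0,h_1\rangle$ to avoid them. After a change of basis, $b_{00}$ and $b_{11}$ belong to a regular system of parameters of $S'$, and $b_{01}$ is either a further parameter or has order at least two. Thus $d=b_{00}b_{11}-b_{01}^2$ has reduced initial form and is squarefree.

Let $\Cl'$ be the Clifford algebra of this binary form over $S'$. We check that it is a maximal order. It is free, and it is Azumaya away from $d=0$. Let $\fp$ be a prime factor of $d$. A component of the reduced tangent cone of $S'/\fp$ gives a discrete valuation of its fraction field for which one of $b_{00},b_{11}$, say $b_{00}$, has value one. Hence $b_{00}$ is a unit at $\fp$ and is not a square modulo $\fp$. The order $\Cl'_\fp$ is generated by anticommuting square roots of $b_{00}$ and of a uniformizer, so it is the maximal order of a ramified division algebra. This proves maximality, and therefore $M=\Cl'$.

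It follows that the kernel of $\Cl\to M$ contains an element
\[
\pi'=h_2-\alpha h_0-\beta h_1-\gamma h_0h_1-\varepsilon,\qquad \alpha,\beta,\gamma,\varepsilon\in S.
\]
Here $\varepsilon\in\fn$, since otherwise $\pi'$ would be a unit. As a polynomial, $\Nm(\pi')$ is homogeneous of weight eight when $b_{ij},\varepsilon,\gamma$ have weights $2,1,-1$ and $\alpha,\beta$ have weight zero. Consequently
\[
\Nm(\pi')\equiv b(h_2-\alpha h_0-\beta h_1)^4\pmod{\fn^5},
\]
which has order four by \eqref{eq:key}. Since $\Cl/\Cl\pi'$ surjects onto $M$, the element $u^4$ divides $\Nm(\pi')$. Thus $(\Nm(\pi'))=(u^4)$.

The $S$-module $\Cl/\Cl\pi'$ has projective dimension one, so $(u)$ is its only associated prime, and it has length four there. It is therefore isomorphic to $M$. The same holds for $\Cl/\pi'\Cl$, so $\Cl\pi'=\pi'\Cl$. Write $z-\delta=\pi\pi'$. The element $\pi'$ is invertible in $\Cl[u^{-1}]$ and $\Lambda$ is torsion-free over $R$, so $\pi$ satisfies \eqref{eq:pi}.

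\emph{Step 4: duality.}
By \eqref{eq:pi}, the module $\Cl/(\pi)$ has projective dimension one over $S$, with length four at its only associated prime $(w)$. It therefore embeds in $\Lambda$ as a maximal Cohen--Macaulay $R$-module. By Step~1 the embedding is an isomorphism in codimension one, so $\Lambda=\Cl/(\pi)$. In particular, the $h_i$ and the products $h_ih_j$ with $i<j$ generate $\Lambda/R\cong\fg$.

The coefficient of $h_0h_1h_2$ gives an isomorphism $\Hom_S(\Cl,S)\cong\Cl$ of right modules. Hence $R\Hom_R(\Lambda,R)\cong\Ext^1_S(\Lambda,S)$ is a cyclic right $\Lambda$-module. It has rank four over $R$, so it is free over $\Lambda$.
\end{proof}

\subsection{Gluing}\label{ss:glue}

\begin{proposition}\label{prop:glue}
Theorem~\ref{thm:conic} holds if \textup{(H)} holds at every singular point of $Y$. In particular, it holds for $n\leq4$.
\end{proposition}

\begin{proof}
Let $Y_1$ be the smooth locus of $Y$. Let $Y_2$ be the open set over which the fibers have dimension at most two and $R\cHom(\Lambda,\cO_Y)$ is locally isomorphic to $\Lambda$. Both sets are invariant and defined over the ground field. For $n\leq3$ we have $Y=Y_1$. For $n\geq4$ they cover $Y$ by Proposition~\ref{prop:clifford}.

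Over $Y_1$, take the decomposition whose first component is the image of $Lf^*$. Over $Y_2$, the functor $-\otimes^L_\Lambda\cG$ is fully faithful on $\Perf(\Lambda)$, and its right adjoint on complexes of modules is $\Psi=Rf_*R\cHom(\cG,-)$. Locally, Grothendieck duality gives
\[
\Psi(\cO_X)=0,\qquad\Psi(\cG)=\Lambda,\qquad
\Psi(\cG(-1))\cong R\cHom(\Lambda,\cO_Y)[-1]\cong\Lambda[-1].
\]
These three objects generate by (D2) and Lemma~\ref{lem:ample}. Thus $\Psi$ takes values in $\Perf(\Lambda)$, and (D1) gives a decomposition over $Y_2$.

We claim that the fiber $F$ over a point $y\in Y_1\cap Y_2$ is a curve. There $\Lambda$ is maximal Cohen--Macaulay over a regular ring, so $\fg$ is free of rank three and $F\subset\PP^2$. Suppose that $F=\PP^2$. Then $\cG|_F\cong\cO\oplus\cO(1)$. The four-dimensional algebra $\bar\Lambda=\Lambda\otimes\C(y)$ embeds in the triangular algebra $\End(\cG|_F)$, because $\fg\otimes\C(y)$ maps isomorphically to $\Hom(\cO,\cO(1))$. Its elements with zero diagonal form an ideal of dimension at least two, on which $\bar\Lambda$ acts through a single character. But $\bar\Lambda$ is isomorphic to its dual, so each character occurs only once in its socle. This proves the claim.

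Over $Y_1\cap Y_2$, the objects $\cO_X$ and $\cG$ therefore generate locally, so $\ker\Psi$ is the image of $Lf^*$. The two decompositions glue by (D3). The result is invariant by uniqueness, and it is nontrivial since $\cO_X\in\cA$ and $\cG\in\cB$.
\end{proof}

\begin{remark}
Let $X$ be the quotient of $\mathbb A^6$ by $\mathbb G_m^2$ with weights $(1,-1)$, $(1,-1)$, $(-1,1)$, $(-1,1)$, $(1,0)$, $(0,1)$, for the character $(1,1)$. It maps to a threefold ordinary double point. The central fiber consists of two planes meeting in a point, and exchanging the two factors of the torus exchanges the planes. Here $\cG=\cO(1,0)\oplus\cO(0,1)$, and $\Lambda$ is the usual noncommutative crepant resolution of the double point.
\end{remark}

\section{The fourfold case}\label{sec:four}

In this section, $f$ is a $G$-extremal contraction of a fourfold. Following \cite{WZ}, we sort the birational contractions by the dimensions of the exceptional locus and of its image.

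\subsection{The $(2,0)$ case}

If $f$ is small, it has no fiber of dimension one. By \cite{Kaw} and the main theorem of \cite{AW98}, which does not require $f$ to be elementary, the exceptional locus $E$ is geometrically a disjoint union of planes with normal bundle $\cO_{\PP^2}(-1)^{\oplus2}$. The first and second exterior powers of this bundle are acyclic. Hence $R\Hom(\cO_E,\cO_E)$ is the \'etale algebra $H^0(\cO_E)$, and $R\Hom(\cO_E,\cO_X)=0$. We take for $\cB$ the thick subcategory generated by $\cO_E$.

\subsection{The $(3,0)$ case}

Here $Z$ is finite and reduced, so Lemma~\ref{lem:divisor} applies.

\subsection{The $(3,1)$ case}

In this case and the next, all fibers have dimension at most two. Write $K_X\equiv aE$ over $Y$.

\begin{lemma}\label{lem:center}
Suppose that $a=1$. At a singular point of $Y$, the scheme $Z$ has embedding dimension at most two.
\end{lemma}

\begin{proof}
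Pass to the local setting. Then $\cO(1)\cong\cO_X(-E)$, so $H^0(\cO(1))$ is the ideal of $Z$. Since $Rf_*\cO_X(E)=\cO_Y$, we have $Y_h=\operatorname{Spec}R/(h)$. By (H), the singular ring $R$ has embedding dimension five. Every $Y_h$ is thus a complete intersection, and Lemma~\ref{lem:mld} gives $h\notin\fm^2$ for every good $h$. By \eqref{eq:codim}, the linear map $U\to\fm/\fm^2$ has rank at least three.
\end{proof}

Suppose that $\dim Z=1$. Restrict $f$ to a general hyperplane section of $Y$, and choose an extremal ray of the resulting threefold contraction. By \cite{Mo}, there is a contracted curve $l$ moving in a component $E_1$ of the exceptional divisor such that $(K_X\cdot l,E_1\cdot l)$ is $(-1,-1)$, $(-2,-1)$ or $(-1,-2)$. Since $E_1\cdot l\leq E\cdot l<0$, we obtain $a\in\{\frac12,1,2\}$.

Put $\cL=\cO(1)$ if $a\leq1$, and $\cL=\cO_X(-E)$ if $a=2$. This bundle is $f$-generated. For $a\leq1$ this is Lemma~\ref{lem:ample}. For $a=2$ it follows from \cite[Theorem~5.1]{AW93}, which applies to birational contractions supported by $K_X+r\cL$ with fibers of dimension at most $r+1$.

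If $a\neq1$, the bundles $\cL^{-1}$ and $\cL^{-2}$ are, locally on $Y$, the bundles $\omega_X$ and $\cO_X(E)$ in some order. If $a=1$, they are $\omega_X$ and $\omega_X(E)$. In the latter case $Y$ is singular along $Z$, because a divisor over a curve in a smooth fourfold has discrepancy at least two. Then $Z$ is Gorenstein by Lemma~\ref{lem:center}, and $Rg_*\omega_E\cong\omega_Z[-2]$ is perfect.

Thus $Rg_*Li^*\cL^{-j}$ is perfect for $j=0,1,2$ in all three cases. By (D2), the hypothesis of Lemma~\ref{lem:divisor} holds.

\subsection{The $(3,2)$ case}

Here $a=1$, since $f$ is generically a smooth blow-up. We glue as in \cite[Section~5]{WZ}. By Lemma~\ref{lem:center}, the invariant open sets $Y_1=Y\setminus\operatorname{Sing}Y$ and $Y_2=Y\setminus\operatorname{Sing}Z$ cover $Y$. Over $Y_1$, let $\cA$ be the image of $Lf^*$. Over $Y_2$, let $\cB$ be the image of $i_*Lg^*$, as in Lemma~\ref{lem:divisor}.

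Since $\cO_X(-E)$ is very ample over $Y$, the map $f$ is the blow-up of $Z$. Over $Y_1\cap Y_2$, both decompositions are therefore Orlov's decomposition \cite{Or}. They glue by (D3), with $\cO_X\in\cA$ and $\cO_E\in\cB$.

\subsection*{Completion of the proof of Theorem~\ref{thm:main}}

Only contractions of fiber type remain. If $\dim Y\leq2$, apply Lemmas~\ref{lem:surface} and~\ref{lem:types}(iii). If $\dim Y=3$, the fibers have dimension at most two by Lemma~\ref{lem:types}(ii), and Proposition~\ref{prop:glue} applies. \qed

\section{Conic contractions in higher dimensions}\label{sec:high}

In this section, we prove (H) for conic contractions in the local setting, in every dimension. We show that a curve of large degree in a general slice deforms to a fiber that is already visible in dimension four, where it cannot exist. Curves of small degree are then treated directly.

\subsection{A bound in dimension four}

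Let $\nu(y)$ be the minimal number of generators of $f_*\cO(1)$ at $y$. It equals three if the fiber is a curve.

\begin{lemma}\label{lem:six}
For a conic contraction with $n=4$, one has $\nu(y)\leq6$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:clifford}, we may assume that $Y$ is smooth and that $F$ is the only fiber of dimension two. Let $\cK$ be the Koszul complex on $X$ of local coordinates at $y$. Its cohomology sheaves are $\cO_F$ and, in degree $-1$, the sheaf $\cH=\cExt^2(\cO_F,\cO_X)$. We have $R\Gamma(\cK)=\C$ and $R\Gamma(\cK(-1))=\C[-1]$.

Three general sections define a finite map $\phi:X\to\PP^2_Y$. Let $\beta_i$ be the Betti numbers at $y$ of the cokernel of the corresponding injection $R^3\to H^0(\cO(1))$. The minimal Beilinson complex of $\phi_*\cK$ on the plane over $y$ is
\[
\cdots\to\cO(-1)^{\beta_2}\to\cO(-2)\oplus\cO(-1)^{\beta_1}\to\cO\oplus\cO(-1)^{\beta_0}.
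\]
The unit $\cO\to\phi_*\cO_F$ is injective, so the differential vanishes on all summands $\cO(-1)$. By duality, $\phi_*\cH\cong\cHom(\phi_*\cO_F,\cO(-2))$. This sheaf has a nonzero map to $\cO(-2)$, so the differential also vanishes on $\cO(-2)$. Hence
\begin{equation}\label{eq:acm}
\phi_*\cO_F\cong\cO\oplus\cO(-1)^{d-1},\qquad R\Gamma(\cH)=0,\qquad \nu(y)\leq d+2,
\end{equation}
where $d=H^2\cdot F$. In particular $F$ is Cohen--Macaulay. We show that $d\leq4$.

Compute Chern classes on a smooth compactification of $X$, and put $\gamma_i=\operatorname{ch}_i(\cO_F)$. Comparing \eqref{eq:acm} with Riemann--Roch gives
\[
\gamma_3\cdot H=1,\qquad 12\gamma_4+d+c_2(X)\cdot F=6,\qquad \chi(T_X(-1)|_F)=1-c_2(X)\cdot F.
\]
For the Adams operation $\psi^2$, it follows that $\chi(\psi^2[\cO_F])=12\gamma_4+6$.

We compute this number in a second way. The ideal $\cI$ of $F$ has projective dimension one and is invertible in codimension one, so its derived symmetric square is $\Sym^2\cI$. Thus $\psi^2[\cO_F]=[\cO_F]^2+2([\cI]-[\Sym^2\cI])$. The exact sequence
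\[
0\to\ker(\Sym^2\cI\to\cI^2)\to\cH\to\cO_F^3\to\cI/\cI^2\to0
\]
of \cite{SV} gives $\chi([\cI]-[\Sym^2\cI])=3$. Therefore $12\gamma_4=F^2$, and
\begin{equation}\label{eq:degree}
d=5-F^2+\chi(T_X(-1)|_F).
\end{equation}

Next we show that $F^2\geq1$. Let $\cN=\cHom(\cI,\cO_F)\cong\cExt^1(\cI,\cI)$, and let $\mathcal S$ be the kernel of $\cO_X^3\to\cI$. The sequence $\cO_X^3\to\mathcal S^\vee\to\cH\to0$ gives $H^2(\mathcal S^\vee)=0$. Since $\cN$ is a quotient of $(\mathcal S^\vee)^3$, we have $H^2(\cN)=0$. Thus
\[
F^2=\chi(\cO_F,\cO_F)=1-h^0(\cN)+h^1(\cN).
\]
As in \cite[Section~4]{WZ}, Cohen--Macaulay subschemes of codimension two are locally unobstructed \cite{Sc}, so $h^0(\cN)-h^1(\cN)\leq\dim_{[F]}\Hilb(X)$. A small deformation of $F$ has $h^0(\cO)=1$, so it lies in a fiber and equals $F$. Hence $F^2\geq1$.

We have $H^2(T_X(-1))=H^2(\Omega^3_X)=0$. Indeed, the dimensions of the fibers show that the highest Hodge module in the decomposition of $Rf_*\mathbb Q_X[4]$ is $\mathbb Q_Y[3](-1)$, in perverse degree one. Graded de Rham complexes lie in nonpositive degrees and commute with direct images \cite{Sa}. Thus $R^2f_*\Omega_X^3=\cH^0(\Omega_Y^2[1])=0$.

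If $H^0(T_X(-1)|_F)=0$, then \eqref{eq:degree} now gives $d\leq4$. Otherwise take a nonzero section. It maps to zero in $\cN(-1)\subset\cO_F(-1)^3$, so it is tangent to $F$. Embed $F$ in $\PP^{d+1}$ by $\cO_F(1)$. By the Euler sequence and \eqref{eq:acm}, the section comes from a constant vector field preserving the homogeneous ideal. Hence $F$ is a cone. Its embedding dimension at a vertex is $d+1$, so $d\leq3$.
\end{proof}

\subsection{Curves of genus zero}

Let $D\to T$ be a projective birational morphism onto a normal affine variety of dimension $N\geq3$, with fibers of dimension at most one. Assume that $D$ has canonical singularities and that $\omega_D$ is trivial. Then $H^1$ vanishes on globally generated sheaves. By a \emph{genus zero curve} we mean a proper one-dimensional subscheme $\Gamma\subset D$ with $\chi(\cO_\Gamma)=1$. It is \emph{curvilinear} along a component if its local ring at the generic point of that component has principal maximal ideal. We recall the following facts from \cite[Sections~12 and~14]{Li} and \cite[Section~3]{VdB}.
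\begin{enumerate}[label=(C\arabic*)]
\item A genus zero curve has $h^0(\cO_\Gamma)=1$ and $H^1(\cI_\Gamma)=0$. It is Cohen--Macaulay and lies in a fiber. One-dimensional fibers and connected reduced proper curves have genus zero.
\item Nested genus zero curves are joined by a chain of genus zero curves, in which each quotient of consecutive ideals is $\cO_l(-1)$ for a component $l\cong\PP^1$. This holds because the $\cO_l(-1)$ are the simple acyclic sheaves on a fiber.
\item \'Etale locally on $T$, any union of components of a fiber can be contracted over $T$.
\item An ample line bundle of degree $d$ embeds a genus zero curve in $\PP^d$. The homogeneous coordinate ring is Cohen--Macaulay of regularity one, so the ideal is generated by quadrics.
\end{enumerate}
In (C2) and in the next lemma, $\cO_l(-1)$ denotes the line bundle of degree $-1$ on $l$. The proof of the lemma adapts the idea behind the inequalities of Nakayama and Ando for exceptional curves \cite{Na,An96}.

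\begin{lemma}\label{lem:unique}
Let $l$ be a component of a fiber. Suppose that $D$ has hypersurface singularities along $l$ and is smooth at its general point. For $j\leq3$, there is at most one genus zero curve supported on $l$ with multiplicity $j$, and it is curvilinear.
\end{lemma}

\begin{proof}
Let $I_1$ be the ideal of $l$. We claim that, for $j=1,2$, the ideal $I_j$ of a genus zero curve of multiplicity $j$ on $l$ has no quotient $\cO_l(-1)^2$. Since $H^1(I_j)=0$, this says that $\Hom(I_j,\cO_l(-1))$ has dimension at most one. Uniqueness then follows from (C2). A triple curve that is not curvilinear would give such a quotient of $I_1$.

Suppose that the claim fails, with $j$ minimal, and let $I_{j+1}$ be the kernel of the quotient. For $k>j+1$ put $I_k=\sum I_aI_{k-a}$, the sum being over $0<a<k$. This is a multiplicative filtration. Let $\cE_1,\dots,\cE_{j+1}$ be the sheaves of indecomposable elements of its graded algebra.

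The sheaf $I_1/I_1^2$ has rank $N-1$, degree two and locally cyclic torsion. This follows from the conormal sequence and the hypotheses on $D$. If $j=1$, it is filtered by $\cE_1=\cO_l(-1)^2$ and $\cE_2=I_2/I_1^2$, of degrees $-2$ and $4$.

If $j=2$, consider the multiplication $(I_1/I_2)^{\otimes2}\to I_2/I_3$, which is a map $\cO_l(-2)\to\cO_l(-1)^2$. It is a subbundle. Otherwise its cokernel would surject onto $\cO_l(-1)$, and the claim would fail for $j=1$. Hence $I_3\cap I_1^2=I_1I_2$. So $I_1/I_1^2$ is filtered by $\cE_1=\cO_l(-1)$, $\cE_2=\cO_l$ and $\cE_3=I_3/I_1I_2$, of degrees $-1$, $0$ and $3$. In both cases, with $d_i=\deg\cE_i$,
\begin{equation}\label{eq:zero}
\sum_i d_i/i=0.
\end{equation}

At the generic point of $l$, the $I_k$ are the ideals of a monomial valuation. Thus $I_k/I_{k+1}$ has a filtration whose graded sheaf is the quotient, by a subsheaf of finite length, of the part of weight $k$ in $\bigotimes_i\Sym\cE_i$. Only $\cE_{j+1}$ can have torsion. As that torsion is locally cyclic, the usual formula for the degree of a symmetric power remains valid. Writing $r_i$ for the rank of $\cE_i$, we obtain for $0<t<1$
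\[
\sum_{k\geq0}\chi(\cO_D/I_{k+1})\,t^k\leq
\frac1{1-t}\prod_i\frac1{(1-t^i)^{r_i}}\Bigl(1+\sum_i\frac{d_it^i}{1-t^i}\Bigr).
\]
By \eqref{eq:zero}, the right side is $O((1-t)^{-N})$ as $t\to1$.

On the other hand, $\chi(\cO_D/I_k)=h^0(\cO_D/I_k)$ is at least the colength of $H^0(I_k)$ in $\cO_T$. The valuation is divisorial and centered at a closed point of $T$. By Izumi's theorem, this colength is at least $ck^N$ for some $c>0$. The left side therefore grows at least like $(1-t)^{-N-1}$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:move}
Suppose that $D$ is smooth. Let $\Gamma$ be a genus zero curve that is curvilinear along each component. Assume that $\Gamma$ is reduced, or has embedding dimension at most three everywhere, or has total multiplicity at most four. Then $\dim_{[\Gamma]}\Hilb(D)\geq N-3$.
\end{lemma}

\begin{proof}
For smoothable $\Gamma$ this is \cite[Theorem~II.1.14]{Ko}, and reduced genus zero curves are smoothable. Suppose that $\Gamma$ has total multiplicity four and a point of embedding dimension four. Apply (C4) to the bundle of degree one on each component. It exhibits $\Gamma$ as the cone over a curvilinear scheme of length four spanning $\PP^3$. This is a flat limit of four concurrent lines, so it is smoothable.

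In the remaining cases the embedding dimension is at most three, and at most two outside a finite set. So $\Gamma$ embeds in $\PP^3$, say with degree $e$. It is locally unobstructed there \cite{Sc} and its normal sheaf has Euler characteristic $4e$, so $\dim_{[\Gamma]}\Hilb(\PP^3)\geq4e$. The scheme of morphisms from the curves of this family to $D$ has dimension at least $4e+\chi(T_D|_\Gamma)=4e+N$ at the given embedding \cite[Theorem~II.1.7]{Ko}. The fibers of its map to $\Hilb(D)$ have dimension $h^0(T_{\PP^3}|_\Gamma)=4e+3$.
\end{proof}

\subsection{General slices}

We return to a conic contraction in the local setting, with $D=D_h$ and $N=n-1$. Degrees are taken with respect to $H$. A \emph{cubic cone} is a genus zero curve of degree three with a point of embedding dimension three. By (C4), it is a cone in $\PP^3$ with that point as vertex.

\begin{lemma}\label{lem:nocone}
For general $h$, the scheme $D_h\cap F$ contains no cubic cone.
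\end{lemma}

\begin{proof}
A cubic cone consists of three lines, of a line and a planar double line, or of a triple line. By Lemma~\ref{lem:unique}, for every good $h$ there are finitely many cubic cones in $D_h\cap F$, and each has exactly one vertex.

Suppose that the lemma is false, and take a general net $\PP(\Pi)\subset\PP(U)$. It has no base points and all its members are good. The triples $(h,\Gamma,p)$, with $h$ in the net and $\Gamma\subset D_h\cap F$ a cubic cone with vertex $p$, form a projective scheme that is finite over the net. Let $P$ be an irreducible component dominating the net. A general $D_h$ meets each surface in $F$ in an irreducible curve and contains no one-dimensional component of $F$. Hence the general cone in $P$ is supported on the lines $W_i\cap D_h$, for a fixed set of planes $W_i\subset F$.

If there are at least two planes, the vertex lies in $W_1\cap W_2$. This intersection is a line $\gamma$, since the net has no base points. Then $P$ surjects onto the irreducible surface $\{(h,p):p\in\gamma\cap D_h\}$. So $P$ has an infinite fiber over the member of the net containing $\gamma$, a contradiction.

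If there is only one plane $W$, the net is identified with the dual plane of $W$. By Lemma~\ref{lem:unique}, the map from $P$ to the net is bijective, hence an isomorphism. The vertex then selects a point on every line of $W$, and so defines a line subbundle of $\Omega_{\PP^2}(1)$. This is impossible, since the Chern polynomial $1-t+t^2$ is irreducible.
\end{proof}

\begin{lemma}\label{lem:edim}
A genus zero curve of degree at most five with a point $p$ of embedding dimension at least four contains a cubic cone.
\end{lemma}

\begin{proof}
Embed the curve as in (C4). Its intersection with its embedded tangent space at $p$ is a cone with vertex $p$. It suffices to show that this cone has degree at least three. It then contains the cone over a scheme of length three, which is not planar since $H^1(\cO)=0$. This is clear unless the degree is five and the tangent space is a hyperplane $\zeta=0$ in $\PP^5$.

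In that case let $(A,\fp)$ be the local ring at $p$, and let $u$ be a general linear form vanishing at $p$. Put $e=\length(A/u)\leq5$. Then $\dim\fp^j/\fp^{j+1}=e-\length(\fp^{j+1}/u\fp^j)$. In particular $\fp^2/u\fp$ has length at most one, so it is generated by a square $v^2$. Multiplication by $v$ maps it onto $\fp^3/u\fp^2$. Hence $\dim\fp^2/\fp^3\geq4$.

The ring $A/\zeta$ is the localization of the graded ring $B$ of the affine cone, and so $\dim B_2\geq3$. By (C4), the $\C[u]$-module $B$ has generators in degrees at most one and relations in degrees at most two. Its Hilbert function is therefore constant from degree two on, and the cone has degree at least three.
\end{proof}

\begin{proposition}\label{prop:H}
Assumption \textup{(H)} holds for every conic contraction in the local setting.
\end{proposition}

\begin{proof}
Fix a general $h$. Let $B$ be a connected union of one-dimensional components of $(D\cap F)_{\rm red}$. We prove, by induction on the number of components, that contracting $B$ in $D$ gives a hypersurface singularity. Taking for $B$ a connected component of $D\cap F$ then gives (H). Let $C$ be the fiber of the contraction of $B$.

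Let $l$ be a component of $B$, and contract the other components. By induction the result has hypersurface singularities along $l$. A genus zero curve supported in $B$ and containing $l$ has as its image a genus zero curve on $l$, with the same generic local ring. Lemma~\ref{lem:unique} thus gives the following.
\begin{enumerate}[label=$(*)$]
\item For $j\leq3$, the genus zero curves supported in $B$ with multiplicity $j$ along $l$ agree at the generic point of $l$, and are curvilinear there.
\end{enumerate}
Note also that a genus zero triple line is a cubic cone, with vertex at the zero of the multiplication map $\cO_l(-2)\to\cO_l(-1)$. By Lemma~\ref{lem:nocone} and (C2), a genus zero curve in $C$ supported on one line has multiplicity at most two.

\emph{Step 1. If $\deg C\geq5$, then $C$ contains a curve $\Gamma$ of degree at least five, with all multiplicities at most three, to which Lemma~\ref{lem:move} applies.}

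Take the first curve $\Gamma$ of degree at least five in a chain from $B$ to $C$. If $\Gamma=B$, we are done. Otherwise its predecessor $\Gamma'$ has degree at most four. If some component is not a line, then $\Gamma$ has total multiplicity at most four, and each multiplicity is at most three. If all components are lines, then $\deg\Gamma=5$, and Lemmas~\ref{lem:nocone} and~\ref{lem:edim} bound the embedding dimension by three. The multiplicities are then at most three, unless $\Gamma'$ has cycle $3l+l'$.

In this last case we change the final step. Let $\Delta$ be the primary component of $\Gamma'$ along $l$. By $(*)$, the sheaf $\cO_\Delta$ is filtered by line bundles $\cO_l,\cL,\cL'$ with $\cL^2\subset\cL'$, and $\deg\cL\geq-1$. If $\deg\cL=-1$, the corresponding double line together with $l'$ is a cubic cone. Hence $\deg\cL\geq0$, and
\[
\length(\Delta\cap l')=\chi(\cO_\Delta)\geq3.
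\]
Choose a local function $u\in\cI_{l'}$ that restricts to a parameter on $l$. Since $\cO_\Delta/u$ has length three, $\cI_{l'}\cO_\Delta=u\cO_\Delta$. The image of $\cI_{\Gamma'}$ in $\cI_{l'}/\cI_{l'}^2$ therefore has colength three, and so has degree $-1$. Its $H^1$ vanishes, so it has a quotient $\cO_{l'}(-1)$. This defines a genus zero curve with cycle $3l+2l'$, which we take as $\Gamma$.

\emph{Step 2. We have $\deg C\leq4$.}

Otherwise take $\Gamma$ as in Step~1. Nearby points of $\Hilb(D)$ are genus zero curves, so $\Hilb(D)$ maps to $Y$ near $[\Gamma]$. The nearby curves over $y$ have the same cycle as $\Gamma$, and they equal $\Gamma$ by $(*)$ and (C1). Thus the map is quasi-finite at $[\Gamma]$, and its image has dimension at least $n-4$ by Lemma~\ref{lem:move}.

Let $\Gamma_1$ be a nearby curve, lying over $y_1$. The restriction map $H^0(\cO_X(1))\to H^0(\cO_{\Gamma_1}(1))$ is surjective, by (C1) and the global generation of $\cO(1)$. It kills $h$, and its target has dimension at least six. Hence $\nu(y_1)\geq6$, and $\nu(y_1)\geq7$ if $h$ is a minimal generator at $y_1$.

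In particular $y_1$ lies in the locus $\Sigma$ of two-dimensional fibers. Since $f$ is a conic contraction, $\dim\Sigma\leq n-4$. The points $y_1$ are therefore dense in a component of $\Sigma$ of dimension $n-4$. As $h$ is general, it is a minimal generator at the general point of each component of $\Sigma$. So $\nu\geq7$ along this component.

Now cut $Y$ by $n-4$ general hyperplanes. We obtain a conic contraction of a fourfold, and by vanishing the formation of $f_*\cO(1)$ commutes with this restriction. This contradicts Lemma~\ref{lem:six}.

\emph{Step 3. The singularity is a hypersurface.}

The multiplicities of $C$ are now at most three, so $C$ is generically a complete intersection by $(*)$. It has embedding dimension at most three by Lemmas~\ref{lem:nocone} and~\ref{lem:edim}. By Hilbert--Burch, a Cohen--Macaulay curve in a smooth threefold that needs four equations has ideal inside the cube of the maximal ideal, and so has multiplicity at least six. Thus $\cI_C$ is locally generated by $N$ elements, and by $N-1$ elements outside a finite set.

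The ideal $\cI_C$ is generated by functions from the local ring $A$ of the contracted point. Hence $N$ general such functions $x_1,\dots,x_N$ generate it along $C$. Their Koszul complex on $D$ has cohomology sheaves $\cO_C$ and $\omega_C$, in degrees $0$ and $-1$. Its direct image is the Koszul complex of a system of parameters of the Cohen--Macaulay ring $A$. Therefore
\[
\length A/(x_1,\dots,x_N)=\chi(\cO_C)-\chi(\omega_C)=2,
\]
and $A$ has embedding dimension at most $N+1$.
\end{proof}

\subsection*{Completion of the proof of Theorem~\ref{thm:conic}}

For $n\geq4$, Lemma~\ref{lem:types}(ii) shows that near each singular point of $Y$ the map $f$ is a conic contraction in the local setting. The theorem follows from Propositions~\ref{prop:H} and~\ref{prop:glue}. \qed

\begin{thebibliography}{AW98}

\bibitem[An85]{An85} T. Ando, \emph{On extremal rays of the higher dimensional varieties}, Invent. Math. 81 (1985).

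\bibitem[An96]{An96} T. Ando, \emph{On the normal bundle of an exceptional curve in a higher dimensional algebraic manifold}, Math. Ann. 306 (1996).

\bibitem[AW93]{AW93} M. Andreatta and J. A. Wi\'sniewski, \emph{A note on nonvanishing and applications}, Duke Math. J. 72 (1993).

\bibitem[AW97]{AW97} M. Andreatta and J. A. Wi\'sniewski, \emph{A view on contractions of higher dimensional varieties}, Proc. Sympos. Pure Math. 62, Part 1 (1997).

\bibitem[AW98]{AW98} M. Andreatta and J. A. Wi\'sniewski, \emph{On contractions of smooth varieties}, J. Algebraic Geom. 7 (1998).

\bibitem[AE]{AE} B. Antieau and E. Elmanto, \emph{Descent for semiorthogonal decompositions}, Adv. Math. 380 (2021).

\bibitem[AB]{AB} A. Auel and M. Bernardara, \emph{Semiorthogonal decompositions and birational geometry of del Pezzo surfaces over arbitrary fields}, Proc. London Math. Soc. 117 (2018).

\bibitem[EM]{EM} L. Ein and M. Musta\c t\u a, \emph{Inversion of adjunction for local complete intersection varieties}, Amer. J. Math. 126 (2004).

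\bibitem[El]{El} A. Elagin, \emph{Descent theory for semiorthogonal decompositions}, Sb. Math. 203 (2012).

\bibitem[Fu]{Fu} O. Fujino, \emph{Fundamental theorems for the log minimal model program}, Publ. Res. Inst. Math. Sci. 47 (2011).

\bibitem[Kac]{Kac} Y. Kachi, \emph{Extremal contractions from $4$-dimensional manifolds to $3$-folds}, Ann. Scuola Norm. Sup. Pisa 24 (1997).

\bibitem[Kaw]{Kaw} Y. Kawamata, \emph{Small contractions of four dimensional algebraic manifolds}, Math. Ann. 284 (1989).

\bibitem[KO]{KO} K. Kawatani and S. Okawa, \emph{Nonexistence of semiorthogonal decompositions and sections of the canonical bundle}, arXiv:1508.00682.

\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[KM]{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[Ku]{Ku} A. Kuznetsov, \emph{Derived categories of quadric fibrations and intersections of quadrics}, Adv. Math. 218 (2008).

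\bibitem[Li]{Li} J. Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IH\'ES 36 (1969).

\bibitem[Me]{Me} M. Mella, \emph{On del Pezzo fibrations}, Ann. Scuola Norm. Sup. Pisa 28 (1999).

\bibitem[Mo]{Mo} S. Mori, \emph{Threefolds whose canonical bundles are not numerically effective}, Ann. of Math. 116 (1982).

\bibitem[Na]{Na} N. Nakayama, \emph{On smooth exceptional curves in threefolds}, J. Fac. Sci. Univ. Tokyo 37 (1990).

\bibitem[Or]{Or} D. Orlov, \emph{Projective bundles, monoidal transformations, and derived categories of coherent sheaves}, Izv. Ross. Akad. Nauk Ser. Mat. 56 (1992).

\bibitem[Pr]{Pr} Yu. Prokhorov, \emph{Equivariant minimal model program}, Russian Math. Surveys 76 (2021).

\bibitem[Sa]{Sa} M. Saito, \emph{Modules de Hodge polarisables}, Publ. Res. Inst. Math. Sci. 24 (1988).

\bibitem[Sc]{Sc} M. Schaps, \emph{Deformations of Cohen--Macaulay schemes of codimension $2$ and non-singular deformations of space curves}, Amer. J. Math. 99 (1977).

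\bibitem[SV]{SV} A. Simis and W. V. Vasconcelos, \emph{The syzygies of the conormal module}, Amer. J. Math. 103 (1981).

\bibitem[VdB]{VdB} M. Van den Bergh, \emph{Three-dimensional flops and noncommutative rings}, Duke Math. J. 122 (2004).

\bibitem[WZ]{WZ} D. Wu and N. Zhang, \emph{Indecomposability of derived categories and nef canonical divisors in dimensions three and four}, arXiv:2610.39838.

\bibitem[ZZ]{ZZ} N. Zhang and S. Zhang, \emph{Counterexamples to the inequality part of the DK conjecture in every dimension at least three}, arXiv:2612.01502.

\end{thebibliography}
\end{document}
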